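\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\PGammaL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Classification of unstable Cayley graphs of square-free order}
\author{Claude}
\date{Autonomous unpublished manuscript}

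\begin{document}

\begin{abstract}
We classify unstable Cayley graphs over all groups of square-free order. For cyclic groups this was done by Bychawski, who showed that Wilson's criteria (C.1) and (C.4) suffice. Their direct analogues suffice for all such groups with a cyclic subgroup of index two, in particular for dihedral groups. In general the first criterion has to be twisted by a character, and two exceptional families appear, related to small projective planes and to $\PSL_2(q)$. Neither family can be omitted.
\end{abstract}

\maketitle

\section{Introduction}

All groups and graphs in this paper are finite, and permutations act on the right. The \textit{canonical double cover} $\Gamma\times K_2$ of a graph $\Gamma$ with vertex set $V$ has vertex set $V\times\{0,1\}$, with $(x,0)$ adjacent to $(y,1)$ whenever $x\sim y$ in $\Gamma$. The graph $\Gamma$ is \textit{stable} if $\Aut(\Gamma\times K_2)=\Aut(\Gamma)\times\Aut(K_2)$, and \textit{unstable} otherwise. A \textit{two-fold automorphism} is a pair $(\sigma_1,\sigma_2)$ of permutations of $V$ such that $x\sim y$ if and only if $x^{\sigma_1}\sim y^{\sigma_2}$. A connected non-bipartite graph is unstable exactly when it has a two-fold automorphism with $\sigma_1\neq\sigma_2$. A graph is \textit{reduced} if distinct vertices have distinct neighbourhoods.

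For a group $G$ and $S=S^{-1}\subseteq G\setminus\{1\}$, the \textit{Cayley graph} $\Cay(G,S)$ has vertex set $G$, with $x\sim y$ when $yx^{-1}\in S$. We use the same notation for the binary relation defined by an arbitrary subset $S$. Cayley graphs over cyclic groups are called \textit{circulants}.

Wilson \cite{Wilson} proposed four criteria (C.1)--(C.4) for the instability of circulants. They were corrected and extended in \cite{QXZ,HMM,Zhang}. Connected reduced circulants of odd order are stable \cite{FH}. Morris \cite{Morris} extended this to abelian groups of odd order and noted that it fails for the non-abelian group of order $21$. Unstable circulants of orders $2p$ and $2p^e$ were classified in \cite{HMM} and \cite{HK}, and almost all Cayley graphs over abelian groups are stable \cite{XZZ}. The work closest to ours is that of Bychawski \cite{Bychawski}. He proved that for even square-free $n$, a connected non-bipartite circulant $\Cay(\Z_n,S)$ is unstable if and only if $S\cap2\Z_n$ is invariant under a nonzero element of $2\Z_n$, which is (C.1), or $lS=S+\frac n2$ for some $l$ coprime to $n$, which is (C.4). We remove from this theorem the assumption that the group is cyclic.

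The arguments of \cite{Morris,HK,Bychawski} depend on multiplier theorems for abelian groups, so we take a different route. In Section \ref{sec:min} we study a minimal subgroup of $\Aut(\Gamma\times K_2)$ which witnesses instability. In Section \ref{sec:mult} we determine when symmetries of two orbits of a normal subgroup of odd order can be glued together. Section \ref{sec:groups} deals with simple groups. It relies on the classification of finite simple groups, mainly through the work of Liebeck, Praeger and Saxl \cite{LPS}. These tools are combined in Section \ref{sec:main}. Two ideas used there come from \cite{Bychawski}: recording unexpected symmetries by an $\F_2$-valued cocycle, and copying a symmetry of one block to all other blocks.

The statement of the main result needs three definitions.

\begin{defi}
Let $\Gamma=\Cay(G,S)$, let $b\in G$ be an involution and let $\Xi=b\,\Xi$ be a nonempty subset of $G$. Let $\tau$ be the permutation which maps $y\in\Xi$ to $by$ and fixes the other elements of $G$. The \textit{twist} $\Gamma^{b,\Xi}$ is the relation $\{(x,y)\mid x\sim y^\tau\}$. In particular $\Gamma^{b,G}=\Cay(G,bS)$.
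\end{defi}

\begin{defi}
Let $T=\PSL_3(2)$ or $\PSL_3(3)$, and let $E\le T$ be a Frobenius group of order $21$ or $39$ respectively. A \textit{plane pattern} is a set
$$\{e\in E\mid et\notin B_0E\},$$
where $B$ is a subgroup with $T=BE$ and $B\cap E=1$, $B_0$ is a subgroup of index two in $B$, and $t\in B\setminus B_0$. There are finitely many plane patterns, and each contains $1$.
\end{defi}

\begin{defi}\label{def:det}
Let $q\equiv1\pmod4$ be a prime power and let $r>1$ be an odd divisor of $q-1$. Let $\V_{q,r}$ be the set of nonzero vectors of $\F_q^2$ modulo $r$-th powers in $\F_q^*$. Fix $\eta\in\GL_2(q)$ such that $\eta^2$ is a non-square scalar. For $v,w\in\V_{q,r}$ put
$$
[v,w]=\begin{cases}(0,\det(v,w\eta))&\text{if }\det(v,w\eta)\ne0,\\ (1,\mu)&\text{if }w\eta=\mu v,\end{cases}
$$
with the second coordinate taken modulo $r$-th powers. A Cayley graph over $G$ has \textit{determinant type} if, for some $q$ and $r$, a subgroup of $G$ can be identified with a set $\V_{q,r}\times I$ so that adjacency of $(v,i)$ and $(w,j)$ depends only on $i$, $j$ and $[v,w]$, and adjacency of $(v,i)$ and a vertex outside the subgroup does not depend on $v$.
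\end{defi}

Graphs defined by determinants on such sets of vectors go back to Mathon \cite{Mathon}.

\begin{thm}\label{thm:main}
Let $G$ be a group of square-free order, let $\Gamma=\Cay(G,S)$ be connected and non-bipartite, and let $\gen a\cong\Z_2$. Then $\Gamma$ is unstable if and only if one of the following holds.
\begin{enumerate}[(i)]
\item There are an element $\pi\in G$ of odd prime order $p$, a subgroup $U\le G\times\gen a$ containing $\pi$, and a homomorphism $\chi\colon U\to\F_p^*$, extended by zero outside $U$, such that $\chi(a)\ne1$ and
$$\pi^{\chi(sa)}\,s\,\pi^{-1}\in S\quad\text{for all }s\in S.$$
\item $\Gamma\cong\Cay(G,bS)$ for an involution $b\in G$.
\item $\Gamma\cong\Gamma^{b,\Xi}$ for an involution $b\in G$ and $\Xi=\gen b\rho^{-1}(E_0)$, where $E_0\subseteq E$ is a plane pattern and $\rho$ is an epimorphism from a subgroup of odd order of $G$ onto $E$.
\item $\Gamma$ has determinant type.
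\end{enumerate}
\end{thm}

Conditions (ii)--(iv) force $|G|$ to be even, so for groups of odd order (i) is the only source of instability. The statement also simplifies for cyclic groups, dihedral groups and their direct products.

\begin{cor}\label{cor:dih}
Let $G$ be a group of square-free order with a cyclic subgroup $O$ of index two. A connected non-bipartite graph $\Cay(G,S)$ is unstable if and only if
\begin{enumerate}[(a)]
\item $(S\cap O)h=S\cap O$ for some $h\in O\setminus\{1\}$, or
\item $\Cay(G,S)\cong\Cay(G,bS)$ for an involution $b\in G$.
\end{enumerate}
\end{cor}

For cyclic $G$ the isomorphism in (b) can be taken to be a multiplier by Muzychuk's theorem \cite{Muzychuk}, and we recover the theorem of Bychawski. For general $G$ both exceptional families are needed.

\begin{thm}\label{thm:ex}
For each of the conditions (iii) and (iv) there is a connected non-bipartite Cayley graph of square-free order which satisfies that condition and none of the other three.
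\end{thm}

The example for (iii) uses the Fano plane. We do not claim that the patterns coming from $\PSL_3(3)$ are needed as well.

\section{Minimal subgroups and twisted translations}\label{sec:min}

Standard facts on finite groups and permutation groups can be found in \cite{Gorenstein,DM}. A group of square-free order is supersolvable, its elements of odd order form a normal subgroup, its Sylow subgroup for the largest prime is normal, and its Fitting subgroup is cyclic and self-centralizing. If a group $H$ preserves a set $\Delta$, then $H^\Delta$ denotes the induced permutation group.

Let $G$ and $\Gamma$ be as in Theorem \ref{thm:main} and put $R=G\times\gen a$, so that $\Gamma\times K_2=\Cay(R,Sa)$. We identify $R$ with its group of right translations, a subgroup of $A=\Aut(\Gamma\times K_2)$. The double cover is connected, so $A=A^+\gen a$, where $A^+$ is the stabilizer of the set $G$. An element $g\in A^+$ corresponds to the two-fold automorphism $(g|_G,aga|_G)$. Hence $\Gamma$ is stable if and only if $a$ centralizes $A^+$.

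We use the following immediate facts throughout.

\begin{obs}\label{obs}
\begin{enumerate}[(a)]
\item Every block system of a group containing $R$ consists of the right cosets of a subgroup of $R$. In particular the orbits of an $R$-invariant subgroup of $A^+$ are the cosets of a subgroup of $G$.
\item If a permutation of $R$ agrees on every pair of points with some element of $A$, then it belongs to $A$.
\end{enumerate}
\end{obs}

\begin{lem}\label{lem:suff}
Each of the conditions (i)--(iv) implies that $\Gamma$ is unstable.
\end{lem}
\begin{proof}
Assume (i). Since $\chi(\pi)=1$, the function $\chi$ is constant on double cosets of $\gen\pi$. Thus the \textit{twisted translation} $\varphi\colon x\mapsto\pi^{\chi(x)}x$ is a permutation of $R$. Let $s=yx^{-1}\in Sa$. We need $\pi^{\chi(y)}s\pi^{-\chi(x)}\in Sa$. Iterating (i) gives $\pi^{j\chi(s)}s\pi^{-j}\in Sa$ for all $j$. If $s\in U$, then $\chi(y)=\chi(s)\chi(x)$ and we are done. The set $Sa\setminus U$ is inverse-closed and invariant under right multiplication by $\pi$, hence also under left multiplication by $\pi$. This settles the case $s\notin U$. So $\varphi\in A$, and $\varphi$ does not commute with $a$ because $\chi(a)\ne1$.

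If $\sigma$ is an isomorphism from a twist $\Gamma^{b,\Xi}$ to $\Gamma$, then $(\sigma,\tau\sigma)$ is a two-fold automorphism and $\tau\ne1$. This covers (ii) and (iii).

In case (iv) let $\SL_2(q)$ act on the first coordinate of $\V_{q,r}\times I$ and fix all other vertices. The pairs $(t,\eta t\eta^{-1})$ preserve $[v,w]$, so they are two-fold automorphisms. Their entries differ for some $t$, because $\eta$ does not centralize $\PSL_2(q)$.
\end{proof}

\begin{prop}\label{prop:p}
If $A$ has an $R$-invariant $p$-subgroup, with $p$ odd, which is not centralized by $a$, then (i) holds.
\end{prop}
\begin{proof}
Let $Y$ be such a subgroup. Its orbits are the cosets of a subgroup $\gen\pi\le G$ of order $p$, so $Y$ is elementary abelian. Replacing $Y$ by $[Y,a]$, we may assume that $a$ inverts $Y$. The set $U=\{x\in R\mid Y_x=Y_1\}=N_R(Y_1)$ is a subgroup containing $\pi$. Define $\chi\colon U\to\F_p^*$ by $xyx^{-1}\equiv y^{\chi(x)}\pmod{Y_1}$, and extend it by zero. Then $\chi(a)\in\{0,-1\}$.

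Choose $y\in Y$ with $1^y=\pi$. For $x\in U$ we have $x^y=(1^{xyx^{-1}})x=(1^{y^{\chi(x)}})x$. As $\chi(\pi)=1$, this gives $1^{y^j}=\pi^j$, and so $x^y=\pi^{\chi(x)}x$ on $U$. If $x\notin U$, then $Y=Y_1Y_x$, and $y$ can be chosen to fix $x$. Thus for every $s\in S$ some element of $Y$ maps the edge $(1,sa)$ to $(\pi,\pi^{\chi(sa)}sa)$. This is (i).
\end{proof}

\begin{prop}\label{prop:tri}
Suppose that $\Gamma$ is unstable, and let $Y$ be minimal among the $R$-invariant subgroups of $A^+$ not centralized by $a$. Then one of the following holds.
\begin{enumerate}[(a)]
\item $Y$ is a $p$-group for an odd prime $p$.
\item $Y$ is a direct product of non-abelian simple groups, and $a$ normalizes each of them and acts on it nontrivially.
\item $\gen{a^Y}$ is an elementary abelian $2$-group.
\end{enumerate}
\end{prop}
\begin{proof}
The subgroup $[Y,a]$ is $R$-invariant. If it is proper in $Y$, then $a$ is central in $\gen{a^Y}=[Y,a]\gen a$, hence so are its conjugates, and (c) holds.

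Assume $[Y,a]=Y$ and let $\Phi$ be a maximal $R$-invariant proper normal subgroup of $Y$. It is centralized by $a$ and its conjugates, so $\Phi\le Z(Y)$. If $Y/\Phi$ is abelian, then $Y$ is nilpotent, and by minimality it is a $p$-group. Since $[Y,a]=Y$, the prime $p$ is odd.

Otherwise $Y=Y'\Phi$, so $Y$ is perfect by minimality. Let $Q$ be an orbit of $Y$. The group $Z=Z(Y)^Q$ is semiregular, and the stabilizer in $Y$ of an orbit of $Z$ acts on that orbit as $Z$. This stabilizer has index $m=|Q|/|Z|$, which is coprime to $|Z|$. The resulting transfer $Y\to Z$ sends a central element to the $m$-th power of its restriction to $Q$. As $Y$ is perfect, $Z=1$. Hence $\Phi=1$, and $Y$ is a direct product of simple groups permuted transitively by $R$.

Since $a$ is central in $R$, it remains to show that $a$ normalizes one factor $T$. The group $N_R(T)$ normalizes some subgroup $1<T_0<T$. This is clear if it acts trivially on $T$. Otherwise its image in $\Aut(T)$ has a normal subgroup $P$ of prime order, and $T_0=C_T(P)$ is nontrivial by Thompson's theorem on fixed-point-free automorphisms. The $R$-conjugates of $T_0$ generate a proper subgroup of $Y$. So $a$ centralizes $T_0$ and therefore normalizes $T$.
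\end{proof}

\section{Multipliers of normal subgroups of odd order}\label{sec:mult}

This section provides a substitute for the replacement property of \cite{Bychawski}. Let $F$ be a normal subgroup of odd order in a group $H$. Suppose that $H$ acts on a set $\Sigma$ of square-free size and that $F$ is transitive on $\Sigma$.

Let $p$ be a prime dividing $|\Sigma|$. Consider the pairs $\Pi_0<\Pi$, where $\Pi_0$ is a Sylow $p$-subgroup of a point stabilizer in $F$ and $\Pi$ is a Sylow $p$-subgroup of $F$. Since $|\Pi:\Pi_0|=p$, we have $\Pi\le N_F(\Pi_0)$, so all such pairs are conjugate under $F$. Thus $H=FH_0$, where $H_0$ is the normalizer of one pair. The action of $H_0$ on $\Pi/\Pi_0$ is a homomorphism to $\F_p^*$, whose $2$-part is trivial on $H_0\cap F$.

\begin{defi}
The \textit{multiplier} $\theta_p^\Sigma\colon H\to\F_p^*$ is the homomorphism which is trivial on $F$ and extends this $2$-part.
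\end{defi}

It does not depend on the chosen pair, and it factors through $H^\Sigma$.

\begin{lem}\label{lem:mult}
\begin{enumerate}[(a)]
\item If $\Sigma\to\Sigma'$ is an $H$-equivariant surjection and $p$ divides $|\Sigma'|$, then $\theta_p^\Sigma=\theta_p^{\Sigma'}$.
\item Let $M\ne1$ be a $p$-subgroup of $F^\Sigma$ which is normal in $H^\Sigma$, and let $x\in\Sigma$. If $h\in H$ normalizes $M_x$, then $\theta_p^\Sigma(h)$ is the $2$-part of the scalar by which $h$ acts on $M/M_x\cong\Z_p$.
\item A $2$-element of $H$ whose multipliers are all trivial acts trivially on $\Sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a) the fibres have size coprime to $p$, so both actions give the same pairs $\Pi_0<\Pi$.

For the rest we may assume that $H$ is faithful. In (b) choose $\Pi_0\le F_x$. Then $\Pi=M\Pi_0$ and $M\cap\Pi_0=M_x$, so $H_0$ acts in the same way on $\Pi/\Pi_0$ and on $M/M_x$. It remains to note that $N_H(M_x)=N_F(M_x)H_0$.

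For (c) we may assume $|\Sigma|>1$. Let $M\le F$ be a minimal normal subgroup of $H$. It is a $p$-group, as $F$ is solvable. By (a) and induction, the given element $h$ preserves every orbit of $M$. It fixes a point $x$ of such an orbit and centralizes $M/M_x$ by (b), so it fixes the orbit pointwise.
\end{proof}

Now let $F$ be a normal subgroup of odd order in a group $J=\gen{H,H'}$, with $F\le H\cap H'$. Let $H$ act on $\Sigma$ and $H'$ on $\Sigma'$, where both sets have square-free size and $F$ is transitive on each. Put
$$N=\{f\in F\mid (f,1)\text{ preserves every orbit of }F\text{ on }\Sigma\times\Sigma'\}.$$
This is a normal subgroup of $F$, and $(1,f)$ can be used in place of $(f,1)$. So the orbits of $F$ on $\Sigma\times\Sigma'$ are invariant under $N\times N$. It follows that $N$ is the kernel of $F$ on the set $\Sigma/N$ of $N$-orbits, and also on $\Sigma'/N$.

\begin{prop}\label{prop:glue}
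The subgroup $N$ is normal in $J$. There is a set $\mathcal P$ of common prime divisors of $|\Sigma|$ and $|\Sigma'|$ with the following properties.
\begin{enumerate}[(a)]
\item For $p\in\mathcal P$ some homomorphism $J\to\F_p^*$ extends both $\theta_p^\Sigma$ and $\theta_p^{\Sigma'}$.
\item If $h\in H$ is a $2$-element and $\theta_p^\Sigma(h)=1$ for all $p\in\mathcal P$, then $h$ acts trivially on $\Sigma/N$. The same holds for $H'$ and $\Sigma'$.
\end{enumerate}
\end{prop}
\begin{proof}
For $h\in H$ the normal subgroups $N$ and $N^h$ of $F$ have orbits of the same size $m$ on $\Sigma$. The orbits of $NN^h$ have square-free size dividing $m^2$, so they have size $m$ too. Hence $N^h$ acts trivially on $\Sigma/N$, and $N^h=N$. The same argument applies to $H'$.

Put $\bar F=F/N$ and let $M=O_r(\bar F)\ne1$ for a prime $r$. Its orbits on $\Sigma/N$ and on $\Sigma'/N$ have size $r$, so $M$ is elementary abelian. The sets $\{M_x\mid x\in\Sigma/N\}$ and $\{M_y\mid y\in\Sigma'/N\}$ are $F$-classes of subgroups of index $r$ in $M$. If they were disjoint, then $M=M_xM_y$ for all $x,y$. Then $M\times1$ would preserve the orbits of $F$ on $\Sigma/N\times\Sigma'/N$, contrary to the definition of $N$. So the two sets coincide. Call this set $\mathcal H_r$. The group $J$ acts on it, and it is an equivariant image of both $\Sigma$ and $\Sigma'$.

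Let $\mathcal P$ consist of all such $r$ and all prime divisors of the numbers $|\mathcal H_r|$. If $p$ divides $|\mathcal H_r|$, then $\theta_p^{\mathcal H_r}$ is the required extension by Lemma \ref{lem:mult}(a). For $r$ itself we have $J=FN_J(M_x)$, and the $2$-part of the action on $M/M_x$ gives the extension by Lemma \ref{lem:mult}(a),(b).

Let $h$ be as in (b). By Lemma \ref{lem:mult} it fixes every member $M_x$ of $\mathcal H_r$ and centralizes each $M/M_x$. These subgroups intersect trivially, so $h$ centralizes $M$. Thus $h$ centralizes the Fitting subgroup of the solvable group $\bar F$, and by coprime action it centralizes $\bar F$. As $|\Sigma/N|$ is odd, $h$ fixes a point of $\Sigma/N$, and therefore all of them.
\end{proof}

\section{Group theoretical results}\label{sec:groups}

\subsection{Primitive groups}
By the O'Nan--Scott theorem, a primitive group of square-free degree is either solvable of prime degree or almost simple. A transitive group of square-free order contains a regular Hall subgroup. The next theorem is therefore the square-free part of the classification of regular subgroups of almost simple primitive groups.

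\begin{thm}[{\cite[Theorem 1.1 and the tables of Section 16]{LPS}}]\label{thm:LPS}
Let an almost simple primitive group of degree $n$ with socle $T$ contain a transitive subgroup $M$ of square-free order. Then one of the following holds.
\begin{enumerate}[(1)]
\item $T=A_n$.
\item $T=\PSL_d(q)$, acting on the $n=(q^d-1)/(q-1)$ points or hyperplanes of the projective space.
\item $T=A_p$ or $\PSL_2(p)$ for a prime $p\ge7$ and $n=p(p-1)/2$, or $(T,n)$ is one of $(\PSL_2(11),11)$, $(\PSL_2(29),203)$, $(\PSL_5(2),155)$, $(M_{11},11)$, $(M_{11},55)$, $(M_{22},22)$, $(M_{23},23)$, $(M_{23},253)$.
\end{enumerate}
\end{thm}

We regard $M$ as a subgroup of $\Aut(T)$. In case (2) we may assume that the action is on points, and $f$ denotes the degree of $\F_q$ over its prime field.

\begin{lem}\label{lem:prim}
In the situation of Theorem \ref{thm:LPS} the following hold.
\begin{enumerate}[(a)]
\item If $M\le M^*\le\Aut(T)$ and $|M^*|$ is odd and square-free, then $M^*$ normalizes a subgroup of prime order of $T$ whose $T$-class is invariant under $\Aut(T)$.
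\item Two odd degrees which occur for isomorphic socles are not coprime.
\item If an involution $\alpha\in\Aut(T)$ centralizes $M$, then (1) or (2) holds and $\alpha$ is induced by a fixed-point-free involution of the $n$ points. In particular $n$ is even.
\end{enumerate}
\end{lem}
\begin{proof}
In cases (2) and (3) we first find a subgroup $P\le M\cap T$ of prime order $p$ which is normal in every group $M^*$ of square-free order with $M\le M^*\le\Aut(T)$.

In case (3) let $p$ be the largest prime dividing $|\Aut(T)|$. It divides $n$, and a subgroup $P\le M$ of order $p$ is a self-centralizing Sylow subgroup of $\Aut(T)$. By the choice of $p$ it is normal in $M^*$.

In case (2), since $n$ is square-free, Zsigmondy's theorem gives a prime $p$ modulo which $q$ has order $d$. Then $p\mid n$ and $p>d$. Also $p\nmid f$, since otherwise $p^2\mid n$. Hence $p\nmid|\Out(T)|$, and a subgroup $P\le M$ of order $p$ lies in $T$ and lifts to an irreducible subgroup $\hat P\le\SL_d(q)$ of order $p$. Suppose that $P$ is not normal in $M^*$. Then it acts nontrivially on a subgroup $P_1$ of prime order in the Fitting subgroup of $M^*$, and $P_1=[P_1,P]\le T$. Irreducibility shows that $|P_1|$ is not the characteristic. The preimage of $P_1$ in $\SL_d(q)$ is then abelian and diagonalizable over the algebraic closure, with at most $d<p$ weight spaces. So $\hat P$ preserves each of them and centralizes this preimage, a contradiction. As $\F_q[\hat P]\cong\F_{q^d}$, we also obtain
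\begin{equation}\label{eq:singer}
M\le\Gamma\mathrm L_1(q^d)/\F_q^*,\quad\text{a group of order }ndf.
\end{equation}

(a) In cases (2) and (3) the Sylow $p$-subgroups of $T$ are cyclic, so $P$ is as required. In case (1), $n$ is odd and $M^*\le A_n$. Let $P$ be a normal subgroup of prime order $p$ in $M^*$. Its normalizer in $S_n$ contains an odd permutation: one interchanging two orbits of length $p$, or a $(p-1)$-cycle if there is only one such orbit. So its $A_n$-class is invariant under $S_n=\Aut(T)$.

(b) This is read off from the list, taking into account the isomorphisms $A_5\cong\PSL_2(4)\cong\PSL_2(5)$, $A_6\cong\PSL_2(9)$, $A_8\cong\PSL_4(2)$ and $\PSL_2(7)\cong\PSL_3(2)$.

(c) Case (3) is impossible because $P$ is self-centralizing. A nontrivial permutation centralizing a transitive group has no fixed points, so it suffices to show that $\alpha$ is induced by a permutation. This is automatic for $A_n$ with $n\ne6$ and for $\PSL_2(q)$. For $A_6$ it holds because $\alpha$ centralizes an element of order $3$.

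It remains to exclude the case where $d\ge3$ and $\alpha$ is a polarity. A polarity of such a finite projective space has an absolute point. By transitivity of $M$ all points are absolute, so $\alpha$ is symplectic and $d=2m$ with $m\ge2$. The adjoint map inverts $\hat P$, so it induces $x\mapsto x^{q^m}$ on $\F_{q^d}$. Thus $\F_{q^d}^*$ contains exactly $(q^m+1)(q-1)$ similitudes, and by \eqref{eq:singer} the number $n$ divides $(q^m+1)df$. So $(q^m-1)/(q-1)$ divides $2mf$. This quotient exceeds $2^{f(m-1)}\ge mf$, so it equals $2mf$. Then $q$ is odd and $4\mid n$, a contradiction.
\end{proof}

\subsection{Imprimitive actions}

\begin{lem}\label{lem:factors}
Let $Y=T_1\times\dots\times T_k\le\Sym(Q)$ be transitive, where the $T_i$ are non-abelian simple, and let $M\le\Sym(Q)$ be a transitive group of square-free order which normalizes $Y$. Then $M$ normalizes each $T_i$. Moreover the image of $T_iM$ in $\Aut(T_i)$ has a faithful primitive action in which $M$ is transitive, and the degrees of these $k$ actions are pairwise coprime.
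\end{lem}
\begin{proof}
Let $B_i$ be the projection of a point stabilizer $Y_x$ to $T_i$. If $B_i=T_i$, then $Y_x\cap T_i$ is normal in $T_i$, so $T_i$ is semiregular. This is impossible, as $|T_i|$ is not square-free. So the indices $|T_i:B_i|$ exceed $1$. Their product divides $|Q|$, so they are pairwise coprime. They do not depend on $x$, hence $M$ normalizes each $T_i$. Now take a primitive quotient of the action of $T_iM$ on the $|T_i:B_i|$ orbits of $\prod_{j\ne i}T_j$.
\end{proof}

\begin{lem}\label{lem:blocks}
Let $T\le\Sym(Q)$ be a transitive non-abelian simple group normalized by a transitive group $M$ of square-free order, and put $C=C_{TM}(T)$. Let $\Delta$ be a maximal proper block of $TM$, and suppose that $|\Delta|$ is odd. Then $\Delta$ is a union of $C$-orbits. Let $e$ be their number and let $n=|Q|/|\Delta|$. The stabilizer $T_\Delta$ induces a group of odd order on $\Delta$, unless $(T,n,e)$ is
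$$(\PSL_3(2),7,3),\quad(\PSL_3(3),13,3)\quad\text{or}\quad(\PSL_2(11),11,5).$$
\end{lem}
\begin{proof}
The action of $TM$ on the $n$ translates of $\Delta$ is almost simple with socle $T$, so its kernel is $C$. The group $C$ is semiregular, hence of odd order. An element of $T$ which preserves an orbit of $C$ acts on it as a permutation of odd order, because it centralizes $C$. So it suffices to consider the transitive action of $T_\Delta$ on the $e$ orbits of $C$ in $\Delta$. Assume $e>1$. The image $\bar M$ of $M$ in $\Aut(T)$ is transitive on all $ne$ orbits of $C$. We go through Theorem \ref{thm:LPS}.

\textit{Case (3).} Here $ne$ divides the order of the normalizer in $\Aut(T)$ of the subgroup $P$ found above. This order divides $p(p-1)$, and it is $310$ for $\PSL_5(2)$. So $(n,e)$ is $(11,5)$, $(22,5)$ or $(23,11)$. The groups $M_{10}$ and $\PSL_3(4)$ have no subgroup of index $5$, and $M_{22}$ has none of index $11$. Only $\PSL_2(11)$ is left.

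\textit{Case (2).} By \eqref{eq:singer}, $e$ is an odd square-free divisor of $df$. For $\PSL_3(2)$ and $\PSL_3(3)$ this gives the listed exceptions, so we exclude these groups. Let $B\unlhd T_\Delta$ be the image of the stabilizer of a vector in $\SL_d(q)$. Since $T_\Delta/B$ is cyclic, it is enough to prove that $B$ acts trivially on the $e$ orbits. Suppose that it does not.

If $d=2$, then $B$ is an elementary abelian minimal normal subgroup of $T_\Delta$ of rank $f$. It acts faithfully with orbits of prime size, so $f<e$. But $e$ divides $f$.

If $d\ge3$, then $B$ is perfect and $\PSL_{d-1}(q)$ is a section of $S_e$. In particular $e\ge5$. The minimal degree of $\PSL_{d-1}(q)$ is at least $q^{d-2}$, with the exception of $\PSL_2(9)$, where $e\le3$ anyway. Thus $e\ge q^{d-2}$. For $d=3$ the inequality $e\ge5$ forces $f\ge5$, and then $q>3f\ge e$. For $d=4$ we have $q^2>f\ge e$. For $d\ge5$ we have $q^{d-2}\ge2f(d-2)>df\ge e$. Each case is contradictory.

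\textit{Case (1).} The action of $A_5$ on five points falls under (2), so let $n\ge6$. Apply Theorem \ref{thm:LPS} to a primitive quotient of the action of $T_\Delta\bar M_\Delta$ on the $e$ orbits. It has socle $A_{n-1}$ and odd degree, and $n\ne9$. So $n-1$ is odd, and $\bar M_\Delta$ is transitive on the remaining $n-1$ points or on their pairs. In both cases $\bar M$ is $2$-transitive. It is solvable, so $n$ is a prime power. This is impossible for an even square-free $n\ge6$.
\end{proof}

\begin{lem}\label{lem:frattini}
Let a permutation group $X$ contain a regular subgroup $O$ of odd square-free order, and let $Y$ be a non-abelian chief factor of $X$. Then there is an $O$-invariant subgroup $1<P<Y$ all of whose $X$-conjugates are conjugate to it in $Y$.
\end{lem}
\begin{proof}
Take an unrefinable chain of block systems and the corresponding series of kernels. A quotient of two consecutive kernels embeds in $\prod_\Delta H_\Delta$, where $\Delta$ runs over the blocks of the coarser system and $H_\Delta$ is the primitive group induced on the finer blocks inside $\Delta$. Suppose that the $H_\Delta$ are almost simple, and let $Y_0$ be the intersection of this quotient with the product of their socles. The quotient modulo $Y_0$ is solvable, because outer automorphism groups of simple groups are solvable. The group $Y_0$ is trivial or subdirect. In the latter case it is a direct product of full diagonal subgroups with disjoint supports, which $O$ permutes transitively. By the Jordan--H\"older theorem we may assume that $Y$ is such a group $Y_0$.

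Let $T$ be a simple factor of $Y$ and let $\Delta$ belong to its support. The stabilizer $O_\Delta$ normalizes $T$ and acts on it as a transitive subgroup of $H_\Delta$. By Lemma \ref{lem:prim}(a), $N_O(T)$ normalizes a subgroup of prime order of $T$ whose class is $\Aut(T)$-invariant. Let $P$ be the product of its $O$-conjugates.
\end{proof}

\section{Main results}\label{sec:main}

We return to the notation of Section \ref{sec:min} and treat cases (b) and (c) of Proposition \ref{prop:tri}. Let $O$ be the normal subgroup formed by the elements of odd order in $G$.

\subsection{Products of simple groups}

\begin{thm}\label{thm:b}
In case (b) of Proposition \ref{prop:tri}, condition (i) or (iv) holds. If $O$ is cyclic, then (i) holds.
\end{thm}
\begin{proof}
The orbit $Q=1^Y$ is a subgroup of $G$. Apply Lemma \ref{lem:factors} to $Y^Q$ and $Q$. Since $a$ centralizes $Q$, all the resulting degrees are even by Lemma \ref{lem:prim}(c). So exactly one simple factor $T$ of $Y$ moves the point $1$. Its support is therefore the subgroup $U=N_R(T)$, which contains $Q$ and $a$.

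Let $\Delta\ni1$ be a maximal proper block of $TQ$ in $Q$, and let $\Lambda$ be the set of its $n$ translates. By Lemma \ref{lem:prim}(c), $T$ acts on $\Lambda$ as $A_n$ or $\PSL_d(q)$, and $n$ is even. So $|\Delta|$ and $|U:Q\gen a|$ are odd. The automorphisms of $T$ induced by permutations of $\Lambda$ form a subgroup of index at most two in $\Aut(T)$. It contains the images of $Q$ and $a$, hence that of $U$. So $TU$ acts on $\Lambda$. The stabilizer of $1$ in $TU$ lies in $TQ$ and fixes $\Delta$, which gives a $TU$-equivariant map $\lambda\colon U\to\Lambda$. The fibre $K$ containing $1$ is a subgroup, and $a\notin K$ because $a$ has no fixed point on $\Lambda$.

\textit{Case 1: $|\Delta|=1$.} Then $\lambda$ is bijective on every orbit of $T$ in $U$. Let $\Sym(\Lambda)$ act on all these orbits through $\lambda$, and trivially outside $U$. As $T$ is $2$-transitive on $\Lambda$, Observation \ref{obs}(b) embeds $\Sym(\Lambda)$ in $A$. The elements of odd order of $U^\Lambda$ form a normal subgroup with two orbits $\Lambda_0,\Lambda_1$ of odd size $n/2>1$, and $a$ interchanges them. Let $P$ be a normal subgroup of $U^\Lambda$ of odd prime order $p$. The group $P^{\Lambda_0}\times P^{\Lambda_1}\le\Sym(\Lambda)$ is normalized by $U$ and not centralized by $a$. Its distinct $R$-conjugates have disjoint supports, so they generate a $p$-group. Proposition \ref{prop:p} gives (i).

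\textit{Case 2: $r=|\Delta|>1$.} By Lemma \ref{lem:blocks}, $T_\Delta$ induces on $\Delta$ a nontrivial group of odd order. This excludes $A_n$. So $T=\PSL_d(q)$, and as $n$ is even and square-free, $d$ is even and $q\equiv1\pmod4$. The stabilizer $B\unlhd T_\Delta$ of a vector acts trivially on $\Delta$: it is perfect if $d>2$, and it has odd order and is inverted by an involution of $T_\Delta$ if $d=2$. Hence $Q$, and with it every orbit of $T$ in $U$, is $T$-isomorphic to the set of nonzero vectors modulo $r$-th powers of scalars. Under these identifications $\lambda$ sends a vector to its span, and $T_\Delta$ acts on $K$ as the group of scalars modulo $r$-th powers.

For a prime $p\mid r$ let $P_K$ be the subgroup of order $p$ of $(T_\Delta)^K$, extended by the identity outside $K$. It is normalized by $K$, and $a\notin K$. So if $P_K\le A$, then its $R$-conjugates generate a $p$-group not centralized by $a$, and (i) holds. In checking $P_K\le A$ by Observation \ref{obs}(b), the only pairs that need attention are $x\in K$, $y\in U\setminus K$. They correspond to independent vectors. If $d>2$, then $\SL_d(q)$ is transitive on independent pairs, so $P_K\le A$.

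Let $d=2$. An involution of $\PGammaL_2(q)$ without fixed points is linear, so $a$ acts on $T$ as conjugation by a matrix $\eta$ whose square is a non-square scalar. Identify $U\cap G$ with $\V_{q,r}\times I$, where $I$ indexes the orbits of $T$ in it. The pairs $(t,\eta t\eta^{-1})$, $t\in T$, are two-fold automorphisms which fix all vertices outside $U\cap G$. Their orbits on $\V_{q,r}\times\V_{q,r}$ are the fibres of $[v,w]$. Thus (iv) holds.

Finally suppose that $d=2$ and $O$ is cyclic. Take $\pi\in\Delta$ of prime order $p$. As $\gen\pi\unlhd R$, the translation $\pi$ preserves every orbit of $T$ in $U$ and every fibre of $\lambda$. So it centralizes $T$ and acts on the $i$-th orbit as a scalar class $\mu_i$ of order $p$. The group $U\cap O\gen a$ centralizes $\pi$ and permutes these orbits transitively, by semilinear maps whose field automorphisms have odd order. Hence $\mu_j=\mu_i^\kappa$ with $\kappa$ of odd order in $\F_p^*$, and $\mu_i\mu_j\ne1$ for all $i,j$. Let $x\in K$ and $y\in U\setminus K$ lie in the orbits $i$ and $j$. The product of $\pi$ and the element $\mathrm{diag}(\mu_j,\mu_j^{-1})$ of $T$, written in the basis $x,y$, fixes $y$ and multiplies $x$ by $\mu_i\mu_j$. Its powers show that $P_K\le A$, so (i) holds.
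\end{proof}

\subsection{Twists}

\begin{thm}\label{thm:c}
In case (c) of Proposition \ref{prop:tri}, condition (ii) or (iii) holds.
\end{thm}
\begin{proof}
\textit{Step 1: the cocycle.} The orbits of the nontrivial $2$-group $[Y,a]$ are the cosets of a subgroup $\gen b\le G$ of order two. The permutation $z\colon x\mapsto bx$ therefore commutes with $YR$. A group is not a union of two proper subgroups, so any two points are moved by a common element of $[Y,a]$. Hence $z\in A$. The group $R_0=O\times\gen z\times\gen a$ is regular on $R$. Let $X$ be minimal among the subgroups of $YR\gen z$ which contain $R_0$ and do not centralize $a$, and put $X^+=X\cap A^+$.

The orbits of $\gen{a,z}$ are those of $\gen{a^Y}$, so they are blocks of $X$. Define $c(g,x)\in\F_2$ by
$$x^{ag}=x^{gaz^{c(g,x)}}\qquad(g\in X,\ x\in R).$$
The function $c(g,\cdot)$ is constant on these blocks, it vanishes exactly when $g$ commutes with $a$, and
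$$c(gh,x)=c(g,x)+c(h,x^g).$$
The same definition applies to any $g\in A^+$ which commutes with $z$ and permutes these blocks. If $\Xi=\{x\in G\mid c(g,x)=1\}$ is nonempty, then $g$ corresponds to a two-fold automorphism $(\sigma,\tau\sigma)$, so $\Gamma\cong\Gamma^{b,\Xi}$. Thus (ii) follows once we find such an element with $c(g,\cdot)\equiv1$.

Write $x\approx y$ if $c(g,x)=c(g,y)$ for all $g\in X$. This is an $X$-invariant equivalence relation. The element $agag^{-1}$ acts on each point $x$ as $z^{c(g,x)}$. Consequently
\begin{equation}\label{eq:free}
\text{if }x\not\approx y\text{ and }i,j\in\F_2,\text{ then some element of }X\text{ maps }(x,y)\text{ to }(x^{z^i},y^{z^j}).
\end{equation}

\textit{Step 2: normal subgroups of $X$.} Let $\Phi=C_X(\gen{a^X})$, the largest normal subgroup of $X$ centralizing $a$. It contains $a$ and $z$. By minimality, $X$ is the only subgroup which contains $R_0$ and supplements $\Phi$.

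The kernel of $X$ on the orbits of $\gen{a,z}$ is a $2$-group, and $O$ is regular on these orbits. Suppose that a non-abelian chief factor of $X$ lies in $\Phi$, and take $P$ from Lemma \ref{lem:frattini}. Its normalizer contains $R_0$ and supplements $\Phi$ by the Frattini argument. Then $P$ is $X$-invariant, which is absurd. So $\Phi$ is solvable.

Let $F$ be the intersection of $\Phi$ with a Hall $2'$-subgroup of $\Phi O$ containing $O$. It is a Hall $2'$-subgroup of $\Phi$ normalized by $R_0$, and the Frattini argument gives $F\unlhd X$. Let $\Omega$ be the set of orbits of $F\gen{a,z}$. It is a block system with an odd number of blocks, so the normal $2$-subgroup $\Phi/F$ of $X/F$ acts trivially on it. We write $[x]\in\Omega$ for the block containing $x$, and $H_x$ for its stabilizer in $X^+$.

Let $L\le X^+$ be minimal among the normal subgroups of $X$ not contained in $\Phi$. Then $X=LR_0$, and $L/(L\cap\Phi)$ is a chief factor. Since $c$ vanishes on the transitive group $R_0$, the homomorphism $c(\cdot,1)$ is nonzero on the stabilizer $X_1$. All $2$-elements of $X^+$ lie in $L\gen z$. So we can fix a $2$-element
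$$g\in L\cap H_1\quad\text{with}\quad c(g,1)=1.$$
In particular $L/(L\cap\Phi)$ has even order.

Let $D_x$ be the group generated by $F$ and the $2$-elements of $L\cap H_x$. Consider the following property.
\begin{itemize}
\item[$(*)$] For all $x,y\in R$, either $D_x=D_y$, or $L$ is perfect and $L\le\gen{H_x,H_y}$.
\end{itemize}

\textit{Step 3: property $(*)$ implies (ii).} Put $\Sigma_x=x^F$. An element $h\in H_x$ maps $\Sigma_x$ to $\Sigma_x^{z^{\varepsilon_x(h)}}$. This defines a homomorphism $\varepsilon_x\colon H_x\to\F_2$, and
\begin{equation}\label{eq:eps}
c(h,x)=\varepsilon_x(h)+\varepsilon_{xa}(h)\qquad(h\in H_x).
\end{equation}
Let $H_x$ act on $\Sigma_x$ through $h\mapsto hz^{\varepsilon_x(h)}$, and let $\theta_{p,x}$ be the multipliers of this action. They depend only on $[x]$, because $a$ and $z$ centralize $F$.

In each of the distinct groups $D_x$ choose one Sylow $2$-subgroup $P_x$. Conjugating $g$ first by an element of $O$ and then by an element of $D_x$, we obtain elements $g_x\in P_x$, depending only on $[x]$, such that
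$$c(g_x,x)=1\quad\text{and}\quad\theta_{p,x}(g_x)=\theta_{p,1}(g)\text{ for all }p.$$
Put $\delta(x)=0$ on $G$ and $\delta(x)=1$ on $Ga$. Define a permutation $\tilde g$ of $R$ by letting it act on $x$ as
$$g_x\,z^{\varepsilon_x(g_x)+\delta(x)}.$$
It commutes with $z$, and $c(\tilde g,\cdot)\equiv1$ by \eqref{eq:eps}. It remains to show that on any pair $x,y$ it agrees with an element of $X$.

Let $N$ and $\mathcal P$ be given by Proposition \ref{prop:glue} for the actions of $H_x$ on $\Sigma_x$ and of $H_y$ on $\Sigma_y$. By the definition of $N$, it suffices to find an element of $X$ which agrees with $\tilde g$ at $x$ and at $y$ up to $N$-orbits.

Suppose first that $L$ is perfect and $L\le\gen{H_x,H_y}$. The homomorphisms in Proposition \ref{prop:glue}(a) are trivial on $L$, so $g_x$ acts trivially on $\Sigma_x/N$ and $g_y$ acts trivially on $\Sigma_y/N$. If $x\approx y$, then $L$ preserves the $\approx$-class of $x$, and by normality it preserves all classes. Then $c(\cdot,1)$ is a nonzero homomorphism on the perfect group $L$, which is impossible. So $x\not\approx y$, and \eqref{eq:free} provides the required element.

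Now let $D_x=D_y=D$. Choose $s\in O$ with $y\in x^{s\gen{a,z}}$. Then $s$ normalizes $D$. The largest abelian $2$-quotient $\bar D$ of $D$ decomposes as $C_{\bar D}(s)\times[\bar D,s]$. Choose $k\in P_x=P_y$ whose image is the first component of the image of $g_x$. For $p\in\mathcal P$ we have $\theta_{p,x}=\theta_{p,y}$ on $D$, which means that this character of $D$ is $s$-invariant. Therefore
$$\theta_{p,y}(k)=\theta_{p,x}(k)=\theta_{p,x}(g_x)=\theta_{p,y}(g_y).$$
Apply Proposition \ref{prop:glue}(b) to the $2$-elements $kg_x^{-1}$ and $kg_y^{-1}$. It shows that $k$ acts as $g_x$ on $\Sigma_x/N$ and as $g_y$ on $\Sigma_y/N$. Only the powers of $z$ remain to be adjusted.

If $x\not\approx y$, this is done by \eqref{eq:free}. If $x\approx y$, then the character $c(\cdot,x)$ of $D$ is $s$-invariant as well, so $c(k,x)=c(k,x^s)=1$. The image of $k$ in $\bar D$ is fixed by $s$, so $\varepsilon_{x^s}(k)=\varepsilon_x(k)$. By \eqref{eq:eps} we get $\varepsilon_y(k)+\delta(y)=\varepsilon_x(k)+\delta(x)$. Thus $kz^{\varepsilon_x(k)+\delta(x)}$ is the required element. Hence $\tilde g\in A$ and (ii) holds.

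\textit{Step 4: when $(*)$ holds.} If $L$ acts trivially on $\Omega$, then all $D_x$ coincide. This happens if $L/(L\cap\Phi)$ is a $2$-group. So assume that $\bar L=L\Phi/\Phi$ is a product of isomorphic non-abelian simple groups, acting nontrivially on $\Omega$. By minimality $L$ is perfect. Let $\omega=[1]$, let $Q=\omega^L$, and let $M$ be the stabilizer of $Q$ in $O$. By Lemmas \ref{lem:factors} and \ref{lem:prim}(b), exactly one simple factor $T$ of $\bar L$ acts nontrivially on $Q$.

Suppose that $T_\Delta$ induces a group of odd order on $\Delta$ for every maximal proper block $\Delta$ of $TM$ in $Q$. Let $J=\gen{H_x,H_y}$ and assume $L\not\le J$. The orbit $[x]^J$ is a block of $X^+$ with stabilizer $J$, so it meets $[x]^L$ in a proper block. Hence $L\cap J$ preserves a maximal block of $[x]^L$ containing $[x]$, and all its $2$-elements fix $[x]$. So $D_x$ is generated by $F$ and the $2$-elements of $L\cap J$. The same is true of $D_y$, and $(*)$ holds.

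\textit{Step 5: the exceptional actions.} We are left with the three exceptions $(T,n,e)$ of Lemma \ref{lem:blocks}. The function $c(h,\cdot)$ depends only on $h\Phi$, so we work in $\bar X=X/\Phi$. Here $\bar X/\bar L$ has odd order and $|\Out(T)|=2$, so conjugation defines a homomorphism $\rho\colon N_{\bar X}(T)\to T$ which is the identity on $T$. The stabilizer of $Q$ in $\bar X$ induces $(TM)^Q=T\times C$ on $Q$, with $C$ as in Lemma \ref{lem:blocks}. Hence $B=\rho(\bar X_\omega)$ is the stabilizer in $T$ of the orbit $\omega^C$, and $|T:B|=ne$.

The kernel of $\rho$ on $\bar X_\omega$ contains the product of the other simple factors of $\bar L$ as a normal subgroup of odd index. So the nonzero homomorphism $c(\cdot,1)$ on $\bar X_\omega$ factors through $B$. Let $B_0<B$ be its kernel. For $T=\PSL_2(11)$ the group $B$ has index $5$ in $A_5$, so $B\cong A_4$, which has no subgroup of index two. Thus $T$ is $\PSL_3(2)$ or $\PSL_3(3)$.

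Put $U=N_O(T)$ and $E=\rho(U)$. The group $E$ has odd square-free order, and it is transitive on the cosets of $B$ because $M\le U$. So $|E|=ne$, $T=BE$ and $B\cap E=1$. Take $t\in B\setminus B_0$, regarded as an element of $\bar L$, and let $x\in O$. If $x\notin U$, then $T$ fixes $[x]$ and $c(\cdot,x)$ is a homomorphism on $T$, so $c(t,x)=0$. If $x\in U$, write $xt=hx'$ with $h\in\bar X_\omega$ and $x'\in U$. Then $c(t,x)=c(h,1)$, which equals $1$ exactly when $\rho(x)t\notin B_0E$. So a lift of $t$ to $L$ gives $\Gamma\cong\Gamma^{b,\Xi}$, where $\Xi=\gen b(\rho|_U)^{-1}(E_0)$ for a plane pattern $E_0$. This is (iii).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are sufficient by Lemma \ref{lem:suff}. If $\Gamma$ is unstable, the three cases of Proposition \ref{prop:tri} are settled by Proposition \ref{prop:p}, Theorem \ref{thm:b} and Theorem \ref{thm:c}.
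\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dih}]
Condition (iii) cannot hold when $O$ is cyclic. By the previous proof and the last assertion of Theorem \ref{thm:b}, instability is equivalent to (i) or (ii). It remains to compare (i) with (a).

Assume (i) and let $s\in S\cap O$. As $a$ is a power of $sa$, we have $\chi(sa)\ne1$. Since $\pi$ commutes with $s$, iterating (i) gives $s\gen\pi\subseteq S$. So (a) holds. Conversely, assume (a) and let $\pi$ be a power of $h$ of prime order. Then (i) holds for $U=O\cup(G\setminus O)a$ and the character $\chi$ defined by $u\pi u^{-1}=\pi^{\chi(u)}$.
\end{proof}

\subsection{The exceptional families are needed}

We first encode coloured graphs by ordinary ones. The second half of the proof is Schur's classical argument with $p$-th powers.

\begin{lem}\label{lem:colours}
Let $G_0$ have square-free order, and let $\Theta_1,\dots,\Theta_k$ be nonempty inverse-closed subsets whose union contains $1$ and generates $G_0$. Let $p_1,\dots,p_k$ be primes, each sufficiently large in terms of $G_0$ and the previous ones. Put
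$$G=G_0\times\Z_{p_1}\times\dots\times\Z_{p_k},\qquad S=\bigcup_i\Theta_i\times(\Z_{p_i}\setminus\{0\}).$$
Then $\Cay(G,S)$ is connected and non-bipartite, and each of its two-fold automorphisms is a two-fold automorphism of every $\Cay(G,\Theta_i)$. Conversely, a common two-fold automorphism of the $\Cay(G_0,\Theta_i)$, acting on the first coordinate, is one of $\Cay(G,S)$.
\end{lem}
\begin{proof}
The set $Sa$ generates $G\times\gen a$, which gives the first assertion. The last one is clear.

Give colour $i$ to the edges of the double cover which come from the $i$-th part of $S$. The ends of an edge of colour $k$ are joined by at least $(p_k-1)(p_k-2)$ walks of length three. For an edge of another colour, such a walk has at most two steps of colour $k$, and their $\Z_{p_k}$-coordinates cancel. So there are at most $Cp_k$ walks, with $C$ independent of $p_k$. Thus automorphisms preserve colour $k$. Deleting this colour and repeating, we see that they preserve all colours.

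Let $p=p_i$ and let $\vartheta$ be the adjacency matrix of $\Cay(G_0,\Theta_i)$. Being symmetric, it satisfies a monic integer polynomial which is separable modulo the large prime $p$. Hence $\vartheta^{p^j}\equiv\vartheta\pmod p$ for some $j\ge1$. The $p^j$-th power of the adjacency matrix of $K_p$ is congruent to minus the identity. So the $p^j$-th power of the matrix of colour $i$ is congruent to minus the matrix of $\Cay(G\times\gen a,\Theta_ia)$, and this relation is preserved.
\end{proof}

The subgroup $G_0\times\gen a$ is a connected component of the union of these relations. So every two-fold automorphism of $\Cay(G,S)$, composed with suitable translations, restricts on any given coset of $G_0$ to a common two-fold automorphism of the $\Cay(G_0,\Theta_i)$.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
\textit{Condition (iii).} Let $G_0=E\times E'\times\gen b$, where $E$ and $E'$ are non-abelian of orders $21$ and $55$, and $b$ is an involution. The group $E$ is a maximal subgroup of $T=\PSL_3(2)$ and is regular on the flags of the Fano plane. Identify the flags with $E$, and let $\gen h$ and $\gen{h'}$ be the stabilizers in $E$ of the point and the line of the flag $1$. Fix $u_0\in E'\setminus\{1\}$ and apply Lemma \ref{lem:colours} to the sets
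$$\gen b,\quad\gen{h,b},\quad\gen{h',b},\quad\{u^{\pm1}\}\gen b\ \ (u\in E'),\quad\Theta=\{(hu_0)^{\pm1},(h^{-1}u_0b)^{\pm1}\}.$$

Let $(\sigma_1,\sigma_2)$ be a common two-fold automorphism. The $b$-invariant sets show that $\sigma_1$ and $\sigma_2$ induce the same permutation $(t,\beta)$ of $E\times E'$, where $t\in T$ and $\beta$ preserves every $\Cay(E',\{u^{\pm1}\})$. We claim that $\beta$ is a translation. Assume that it fixes $1$, so that it fixes or inverts each element. If it inverts $u\ne1$ and fixes $v\ne1$, then $u^{-1}v^{-1}=(uv^{-1})^{\pm1}$, which is impossible in a group of odd order. If it inverts every element, then $u^{-1}v=(uv^{-1})^{\pm1}$ for all $u,v$, and $E'$ is abelian. This proves the claim.

So $\sigma_i$ is $(t,\beta)$ followed by multiplication by $b^{\epsilon_i}$, for some functions $\epsilon_i\colon E\times E'\to\F_2$. Left multiplication by $h$ orders cyclically the three flags at each point of the plane. Preserving $\Theta$ means the following: for $y=(h^{\pm1}u_0)^{\pm1}x$, the sum $\epsilon_1(x)+\epsilon_2(y)$ equals $1$ exactly when $t$ reverses the cyclic order at the point of $x$. Every $t\in T$ admits a solution with $\epsilon_1=0$. Since $hu_0$ has odd order, in every solution $\epsilon_1(x)\ne\epsilon_2(x)$ holds exactly at the points where the order is reversed.

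Some $t$ reverses the order at some point, so the graph is unstable. By maximality, $E$ is the full group of elements preserving all seven orders. An element reversing all seven would lie in $N_T(E)\setminus E$, which is empty. So (ii) fails. Moreover $\sigma_1^{-1}\sigma_2$ always has order at most two. By the proof of Lemma \ref{lem:suff}, (i) would give a two-fold automorphism for which this order is $p$. Condition (iv) would give one for which it exceeds two, as the conjugates of $\eta$ in $\mathrm{PGL}_2(q)$ do not all commute. So (i) and (iv) fail, and (iii) holds by Theorem \ref{thm:main}.

\textit{Condition (iv).} Take $q=13$ and $r=3$. The cubes in $\F_{13}^*$ are $1,5,8,12$. Identify $\F_{13}^2$ with $\F_{169}=\F_{13}(\eta)$, where $\eta^2=5$. Then $\det(v,w\eta)$ is a constant multiple of $\Tr(vw^{13})$, and $\V=\V_{13,3}$ is a cyclic group of order $42$. Let $\zeta\in\F_{169}$ be a root of unity of order seven with trace $8$. It exists because $8$ is a root of $x^3+x^2-2x-1$ modulo $13$. The permutations sending $(v,i)$ to
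$$(\zeta v,i),\quad(\eta v,i),\quad(3v,3i),\quad(v,i+1)$$
generate a regular group $G_0$ of order $546$ on $\V\times\F_{13}$. The second of them is its unique involution $b$. Identify $G_0$ with $\V\times\F_{13}$ through the base point $(1,0)$. The following relations between $(v,i)$ and $(w,j)$ are symmetric and $G_0$-invariant, so they define inverse-closed subsets of $G_0$:
\begin{align*}
\Theta_1&:\ i=j\text{ and }w=\eta v;\qquad\Theta_2:\ i=j;\\
\Theta_3&:\ i\ne j\text{ and }\Tr(vw^{13})/(i-j)^2\text{ is a nonzero cube}.
\end{align*}
They depend only on $i$, $j$ and $[v,w]$. So the graph given by Lemma \ref{lem:colours} has determinant type.

Since $\Theta_1=\{b\}$, every two-fold automorphism satisfies $(bx)^{\sigma_2}=bx^{\sigma_1}$. A twist would require $(bx)^{\sigma_2}=x^{\sigma_1}$ on $\Xi$, so (ii) and (iii) fail.

Suppose that (i) holds. By Lemma \ref{lem:colours} it holds with each $\Theta_i$ in place of $S$. Taking $s=1\in\Theta_2$, we see that $\pi$ lies in the subgroup $\Theta_2\cong\V$. Left multiplication by $\pi$ is then $(v,i)\mapsto(\pi v,i)$, and $p\in\{3,7\}$. Taking $s=b\in\Theta_1$ gives $\chi(ba)=1$.

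If $p=7$, take $s=(\zeta,1)\in\Theta_3$. It has odd order, so $\chi(sa)\ne1$, and iterating (i) gives $(1,1)\in\Theta_3$. But $\Tr(1)=2$ is not a cube. If $p=3$, choose $j$ with $s=(\eta\zeta,j)\in\Theta_3$, which is possible since $\Tr(\eta\zeta)\ne0$. Then $sa$ is the product of $ba$ and an element of odd order, so $\chi(sa)\in\{0,1\}$. The twisted translation thus multiplies the trace belonging to the edge $(1,sa)$ by a non-cube and leaves the second coordinates unchanged. This contradiction shows that (i) fails.
\end{proof}

\end{document}
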